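\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\partial}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}

\title[Exceptional masses and non-uniqueness on AdS spaces]{Exceptional masses and non-uniqueness for the Dirichlet-to-Neumann map on asymptotically anti-de Sitter spaces}
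\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all Klein--Gordon masses for which the Dirichlet-to-Neumann map of an asymptotically anti-de Sitter spacetime of dimension $d+1\geq3$ determines the Taylor series of the metric at the boundary. The exceptions form an explicit set with at most $\lfloor d/2\rfloor+1$ elements, and each of them admits a real analytic counterexample. For Einstein metrics there are no exceptions. We then show that for smooth metrics the Taylor series cannot be replaced by the metric near the boundary: for every mass, there are two horizonless spacetimes with the same Dirichlet-to-Neumann map which are not isometric, by a map fixing the boundary, near any boundary point. The construction also gives counterexamples to the Lorentzian Calder\'on problem in which every point can exchange signals with the boundary.
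\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Dirichlet-to-Neumann map}

On a compact Riemannian manifold with boundary, the Dirichlet-to-Neumann map sends the boundary value of a harmonic function to its normal derivative. In dimension at least three its symbol determines the Taylor series of the metric at the boundary \cite{LU}. On asymptotically hyperbolic manifolds the corresponding operator is the scattering matrix \cite{GZ}. Joshi and S\'a Barreto \cite{JS} proved that it determines the Taylor series of the metric when the energy avoids a discrete set. At one particular energy, Mu\~noz-Thon \cite{MT} recovered the Taylor series up to a conformal factor.

The Lorentzian counterparts of these manifolds are asymptotically anti-de Sitter (aAdS) spacetimes, on which the forward Dirichlet-to-Neumann map of the Klein--Gordon equation was defined by Vasy \cite{Vasy}. Enciso, Uhlmann and Wrochna \cite[Thm.~1.2]{EUW} recently showed that this map determines the Taylor series of the metric, provided that the metric is even modulo $O(x^3)$ and the mass parameter $\nu$ avoids a countable set. That set contains $\frac12\N$ and is otherwise left unspecified. They deduced uniqueness results for analytic and for Einstein metrics, with the same restriction on~$\nu$.

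Two questions arise. Which masses really have to be excluded? And does the map determine a smooth metric, at least near the boundary, rather than only its Taylor series? The second question is the aAdS form of the Lorentzian Calder\'on problem. For spacetimes with an ordinary timelike boundary, the Taylor series was recovered in \cite{SY}, and interior uniqueness results hold under geometric assumptions \cite{AFO,ORS}. Oksanen and Sarkkinen \cite{OS} gave counterexamples, which rest on a region that cannot send signals to the boundary or cannot receive signals from it.

We answer the first question completely, and the second one in the negative.

\subsection{Main results}

Let $(X,g)$ be an aAdS spacetime of dimension $d+1\geq3$, with boundary $Y$. Once a representative of the conformal class on $Y$ is chosen, the metric has near $Y$ the normal form
\begin{equation}\label{eq:normal}
g=\frac{dx^2+h(x)}{x^2},
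\end{equation}
where $h(x)$ is a family of Lorentzian metrics on $Y$, smooth up to $x=0$. By the \emph{Taylor series} of $g$ we mean that of $h(x)$ at $x=0$. We assume global hyperbolicity (Hypothesis \ref{hyp}), but no evenness. For $\nu>0$ put
\[
\lambda=\frac{d^2}4-\nu^2,\qquad \Delta_\pm=\frac d2\pm\nu,\qquad p=\frac{d+3}{d-1}.
\]
For $f\in C_c^\infty(Y)$, the equation $(\square_g+\lambda)u=0$ has a unique forward solution with leading term $x^{\Delta_-}f$. We define $\Lambda_g(\nu)f$ to be the coefficient of $x^{\Delta_+}$ in the expansion of $u$. If $2\nu\notin\N$ this is the map studied in \cite{EUW}. If $2\nu\in\N$ the expansion may also contain $x^{\Delta_+}\log x$, and we keep the same definition.

Set $\nu_k=\frac12\sqrt{d^2+(d-1)k(d-k)}$ and
\begin{equation}\label{eq:Ed}
E_d=\{\tfrac12\}\cup
\begin{cases}
\{\nu_k: k\in\N,\ k\leq d/2\}, & d\text{ odd},\\
\{\nu_k: k\in\N,\ k\leq d/2\}\setminus\frac12\N, & d\text{ even}.
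\end{cases}
\end{equation}
Here $\N=\{1,2,\dots\}$. For example,
\[
E_2=\{\tfrac12,\tfrac{\sqrt5}2\},\qquad E_3=\{\tfrac12,\tfrac{\sqrt{13}}2\},\qquad E_4=\{\tfrac12,\sqrt7\}.
\]

\begin{theorem}\label{thm:main}
Let $\nu>0$, and let $(X_1,g_1)$, $(X_2,g_2)$ satisfy Hypothesis \ref{hyp}. Suppose that their boundaries have a common open subset $\cO$, and that $\Lambda_{g_1}(\nu)-\Lambda_{g_2}(\nu)$ has a smooth Schwartz kernel on $\cO\times\cO$.
\begin{enumerate}
\item If $\nu\notin E_d$, then $g_1$ and $g_2$ have the same Taylor series over $\cO$.
\item If both metrics are Einstein, the same is true for every $\nu>0$.
\item For every $\nu>0$ and $y_0\in\cO$ there is a positive $c\in C^\infty(X_1)$, equal to $1$ on $\p X_1$, such that near $y_0$ the metrics $c^{4/(d-1)}g_1$ and $g_2$ have the same Taylor series and
\[
\square_{g_1}c+\lambda(c-c^p)=O(x^\infty).
\]
\end{enumerate}
\end{theorem}

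Thus the Taylor series of the conformal class is determined at every mass, from data on an arbitrarily small set. The consequences for analytic and Einstein metrics are given in Corollary \ref{cor}. The set $E_d$ cannot be reduced.

\begin{theorem}\label{thm:exc}
For each $d\geq2$ and $\nu\in E_d$ there are real analytic aAdS metrics $g_1,g_2$ on a manifold with connected boundary, satisfying Hypothesis \ref{hyp}, such that $\Lambda_{g_1}(\nu)=\Lambda_{g_2}(\nu)$ and the Taylor series differ. No diffeomorphism fixing the boundary is an isometry between them. Unless $(d,\nu)=(2,\sqrt5/2)$, both metrics can be taken even modulo $O(x^3)$.
\end{theorem}

In the one remaining case evenness restores uniqueness, see \S\ref{ss:proof}. So the exact exceptional set under the hypotheses of \cite{EUW} is $E_d$ for $d\geq3$ and $\{\frac12\}$ for $d=2$.

We turn to the second question. Let $\T=\R/2\pi\mathbb Z$. Let $(M,g_M)$ be a compact connected Riemannian $d$-manifold whose boundary has a collar $[0,\varrho]\times\T^{d-1}$ on which $g_M=dx^2+dz^2$; a solid torus is an example. Extend $x$ to a function that is positive in the interior, and let $g_0=x^{-2}(-dt^2+g_M)$ on $X=\R\times M$.

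\begin{theorem}\label{thm:smooth}
For every $d\geq2$ and every $\nu>0$ there are smooth aAdS metrics $g_1,g_2$ on $X$, satisfying Hypothesis \ref{hyp}, with the following properties.
\begin{enumerate}
\item $\Lambda_{g_1}(\nu)=\Lambda_{g_2}(\nu)$.
\item There is no isometry from $g_1$ to $g_2$ that is defined near some boundary point and is the identity on the boundary.
\item The tensors $x^2(g_j-g_0)$ are periodic in $t$, supported in the collar, and vanish to infinite order at $\p X$. They can be taken arbitrarily small in $C^\infty$.
\item Every point of $X$ lies on a timelike curve which starts and ends on $\p X$.
\end{enumerate}
\end{theorem}

The same construction applies to the classical problem, in which the metric is smooth up to the boundary and the Dirichlet-to-Neumann map is $u|_{\p X}\mapsto\p_nu|_{\p X}$.

\begin{theorem}\label{thm:classical}
Let $M$ be any compact connected manifold with non-empty boundary and dimension $d\geq2$, and let $\lambda\in\R$. There is a Riemannian metric $g_M$ such that, arbitrarily $C^\infty$-close to $-dt^2+g_M$, there are two smooth time-periodic Lorentzian metrics $g_1,g_2$ on $\R\times M$ with the following properties. They agree near the boundary, the operators $\square_{g_j}+\lambda$ have the same Dirichlet-to-Neumann map, and no diffeomorphism fixing the boundary is an isometry between them. Every point lies on a timelike curve which starts and ends on the boundary.
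\end{theorem}

In all our counterexamples the two metrics are conformal, and those of Theorems \ref{thm:smooth} and \ref{thm:classical} have trapped null geodesics. We do not decide whether $\Lambda_g(\nu)$ determines the conformal class of a smooth metric near the boundary. Nor do we remove the null convexity condition which is used, for Einstein metrics, to pass from Taylor series to isometries.

\subsection{Method of proof, bibliographical remarks}

We do not use the paired Lagrangian calculus of \cite{EUW}. Instead we apply $\Lambda_g(\nu)$ to rapidly oscillating data, as in \cite{KV}, with spacelike frequency. The solutions then concentrate at the boundary, and the problem reduces to a Bessel equation. The resulting integrals of $K_\nu^2$ are those that occur in \cite{JS}.

The exceptional masses come from a conformal gauge. If
\begin{equation}\label{eq:gauge}
\square_gc+\lambda(c-c^p)=0,
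\end{equation}
then the Klein--Gordon operators of $g$ and $c^{4/(d-1)}g$ are intertwined by multiplication by~$c$. In the Riemannian Calder\'on problem this gauge was found by Daud\'e, Kamran and Nicoleau \cite{DKN1}. We show that it is the only ambiguity in the Taylor series. Smooth solutions with $c-1$ vanishing to a finite order $k$ can exist only if $\nu=\nu_k$. When $2\nu$ is an integer, $\Lambda_g(\nu)$ may still detect them through a local term, which explains the two cases in \eqref{eq:Ed}.

For Theorems \ref{thm:smooth} and \ref{thm:classical} we need a solution of \eqref{eq:gauge} that violates unique continuation. The passage from such a solution to non-uniqueness was used in \cite{DKN2} for H\"older continuous Riemannian metrics. The known counterexamples for wave operators in \cite{AB}, and on aAdS spacetimes in \cite{GS}, add a complex potential to the operator, which is not allowed here. We glue modes of increasing frequency, in the manner of \cite{Plis,Hor}, and absorb the errors into the principal coefficients, as in the elliptic examples of \cite{Miller,Fil}. Since the modes have a null phase, the resulting metric is smooth.

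\subsection{Structure of the paper}

Section \ref{s:prelim} treats the forward problem and conformal changes. Section \ref{s:symbol} gives the high frequency expansion of the Dirichlet-to-Neumann map, and Section \ref{s:diff} proves Theorem \ref{thm:main}. Theorem \ref{thm:exc} is proved in Section \ref{s:exc}, and Theorems \ref{thm:smooth} and \ref{thm:classical} in Section \ref{s:smooth}.

\section{Preliminaries}\label{s:prelim}

\subsection{Asymptotically AdS spacetimes}

We use the signature $(-,+,\dots,+)$ and write $\square_g=|g|^{-1/2}\p_i|g|^{1/2}g^{ij}\p_j$. Let $x$ be a boundary defining function on $X$. A metric $g$ on the interior is aAdS if $\hat g=x^2g$ is smooth and Lorentzian up to $Y$, and $|dx|^2_{\hat g}=1$ on $Y$. Given a representative $h(0)$ of the conformal class of $\hat g|_{TY}$, there is near $Y$ a unique such $x$ with $|dx|^2_{\hat g}\equiv1$ and $\hat g|_{TY}=h(0)$ \cite{GL}. Its gradient flow gives the \emph{normal coordinates} $(x,y)$ in which \eqref{eq:normal} holds. A choice of $h(0)$ is always part of the data.

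\begin{assumption}\label{hyp}
$(X,g)$ is an aAdS spacetime of dimension $d+1\geq3$, and there is a proper smooth function $t:X\to\R$ such that $dt$ is everywhere timelike for $\hat g$.
\end{assumption}

This holds if $\hat g$ is globally hyperbolic with a compact Cauchy surface \cite{AFS}, as assumed in \cite{EUW}.

\subsection{Dirichlet problem and scattering matrix}

In normal coordinates, $P=\square_g+\lambda$ reads
\begin{equation}\label{eq:P}
P=(x\p_x-\Delta_-)(x\p_x-\Delta_+)+xb\,x\p_x+x^2\square_{h(x)},\qquad b=\tfrac12\p_x\log|\det h|.
\end{equation}
Let $\ell(x)=\log x$ if $2\nu\in\N$, and $\ell(x)=1$ otherwise. Put
\[
\cA=x^{\Delta_-}C^\infty(X)+x^{\Delta_+}\ell(x)\,C^\infty(X).
\]
For $u\in\cA$, let $\gamma_-u$, $\gamma_+u$ and $\gamma_0u$ be the coefficients of $x^{\Delta_-}$, $x^{\Delta_+}$ and $x^{\Delta_+}\log x$ in its expansion at $Y$. Note that $P\cA\subset x\cA$.

We use the following theorem of Vasy \cite[Thms.~4.16 and 8.11]{Vasy}, which does not require evenness. \emph{Under Hypothesis \ref{hyp}, let $F\in C^\infty(X)$ vanish to infinite order at $Y$ and be supported in $\{t\geq t_0\}$. Then $Pu=F$ has a unique solution $u\in x^{\Delta_+}C^\infty(X)$ supported in $\{t\geq t_0\}$.}

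\begin{proposition}\label{prop:forward}
Let $K\subset X$ be compact. Let $f\in C^\infty(Y)$ and $F_1,F_2\in C^\infty(X)$ be supported in $K$, and put $F=x^{\Delta_-+1}F_1+x^{\Delta_++1}\ell(x)F_2$. There is a unique $u\in\cA$ such that $Pu=F$, $\gamma_-u=f$, and $u=0$ for $t\ll0$. It vanishes where $t<\min_Kt$. For each $y_0\in Y$ there are $C$ and $N$, independent of $f,F_1,F_2$, such that
\begin{equation}\label{eq:est}
|\gamma_+u(y_0)|\leq C\big(\|f\|_{C^N}+\|F_1\|_{C^N}+\|F_2\|_{C^N}\big).
\end{equation}
\end{proposition}

\begin{proof}
Among the exponents $\Delta_\pm+j$ with $j\geq1$, the indicial polynomial in \eqref{eq:P} can vanish only at $\Delta_-+2\nu$, and $F$ has no logarithm at this order. The usual recursion and Borel's lemma therefore give $u_0\in\cA$, supported in an arbitrarily small neighborhood of $K$, such that $\gamma_-u_0=f$ and $Pu_0-F$ vanishes to infinite order at $Y$. The same recursion shows that $Pu=0$ and $\gamma_-u=0$ imply $u\in x^{\Delta_+}C^\infty(X)$. Existence, uniqueness and the support property now follow from Vasy's theorem.

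Give $\cA$ its Fr\'echet topology as a quotient of $C^\infty(X)^2$. The maps $\gamma_\pm$ and the restriction to the interior are continuous on $\cA$. By uniqueness, the map $(f,F_1,F_2)\mapsto u$ has closed graph. It is therefore continuous, which gives \eqref{eq:est}.
\end{proof}

Taking $F=0$, we have $\Lambda_g(\nu)f=\gamma_+u$.

\subsection{Conformal changes}

Let $\omega\in C^\infty(X)$ be real and vanish on $Y$. Put $c=e^{(d-1)\omega/2}$ and $g'=e^{2\omega}g=c^{4/(d-1)}g$. Then $g'$ satisfies Hypothesis \ref{hyp}. We write $(x',y')$ for its normal coordinates relative to the same $h(0)$, and $h'$ for its normal form. Since $\square_{g'}u=c^{-p-1}\operatorname{div}_g(c^2\nabla u)$,
\begin{equation}\label{eq:conj}
c^{-p}(\square_g+\lambda)\,c=\square_{g'}+\lambda+V,\qquad V=c^{-p}\big(\square_gc+\lambda(c-c^p)\big)\in xC^\infty(X).
\end{equation}
We call the operators \eqref{eq:conj} \emph{admissible}. Proposition \ref{prop:forward} holds for them, because $u\mapsto u/c$ preserves $\cA$ and $\gamma_-$. Let $\Lambda'$ be the Dirichlet-to-Neumann map of \eqref{eq:conj}, computed in the coordinates $(x',y')$. If $V=0$, then $\Lambda'=\Lambda_{g'}(\nu)$.

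\begin{lemma}\label{lem:conf}
Suppose that $\omega=\alpha(y)x^k+O(x^{k+1})$ over an open subset of $Y$, where $k\geq1$. Over this set the following holds.
\begin{enumerate}
\item[(a)] We have $x'=x\big(1+\alpha x^k/k+O(x^{k+1})\big)$, $y'=y+O(x^{k+2})$ and
\[
h'(x)=\big(1+2(1+1/k)\alpha x^k\big)h(x)+O(x^{k+1}).
\]
\item[(b)] $D=\Lambda'-\Lambda_g(\nu)$ is a differential operator. It vanishes if $2\nu\notin\N$ or $k>2\nu$. If $2\nu-k\in2\N_0$, then $D$ equals a non-zero constant times $\alpha\,\square_{h(0)}^{\nu-k/2}$, modulo terms of lower order.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $x'=xe^\psi$ with $\psi|_Y=0$. The equation $|d\log x'|^2_{g'}=1$ reads
\[
(1+x\p_x\psi)^2+x^2|d_y\psi|^2_h=e^{2\omega},
\]
so $\psi=\alpha x^k/k+O(x^{k+1})$. The gradient of $x'$ is then parallel to $\p_x+O(x^{k+1})\p_y$, which gives the claim on $y'$. Restricting $x'^2g'=e^{2(\psi+\omega)}(dx^2+h)$ to the level sets of $x'$ gives the formula for $h'$.

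(b) Let $u$ be the forward solution of $Pu=0$ with $\gamma_-u=f$. Then $u/c$ is the corresponding solution for \eqref{eq:conj}. If $2\nu\notin\N$, the two series in the expansion of $u$ do not mix, so $D=0$. If $2\nu\in\N$, then
\[
u=x^{\Delta_-}\sum_{j<2\nu}x^jp_jf+x^{\Delta_+}\big(\Lambda_g(\nu)f+\gamma_0u\,\log x\big)+o(x^{\Delta_+}).
\]
By \eqref{eq:P}, $p_0=1$ and $j(j-2\nu)p_j+\square_{h(0)}p_{j-2}$ has order less than $j$. Inductively, $p_j$ is a differential operator of order at most $j$, and for even $j$ its principal part is a non-zero multiple of $\square_{h(0)}^{j/2}$. Since $\log x=\log x'+O(x')$,
\begin{equation}\label{eq:D}
Df=\text{the coefficient of }x'^{\,2\nu}\text{ in }\ c^{-1}(x/x')^{\Delta_-}\sum_{j<2\nu}x^j(p_jf)(y),
\end{equation}
the expansion being taken at fixed $y'$. This is a differential operator, and by (a) it vanishes for $k>2\nu$. Let $k\leq2\nu$. Each derivative produced by expanding $y$ around $y'$ costs a factor $x'^{\,k+2}$. Hence the only term of order $2\nu-k$ or more comes from $j=2\nu-k$, and it equals
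\[
-\alpha\Big(\frac{\Delta_+-k}k+\frac{d-1}2\Big)p_{2\nu-k}.
\]
The bracket is positive, because $\Delta_+/k>\frac12$ and $d\geq2$.
\end{proof}

The next fact is standard, cf.\ \cite{Lion}.

\begin{lemma}\label{lem:rigid}
Let $g_1$ be aAdS, or smooth up to a timelike boundary, in dimension $d+1\geq3$. Let $g_2=c^{4/(d-1)}g_1$ with $c$ smooth and positive. Let $U$ be a connected open set meeting $Y$, and let $\Psi$ be a diffeomorphism of $U$ onto an open subset of $X$ such that $\Psi=\mathrm{id}$ on $U\cap Y$ and $\Psi^*g_2=g_1$. Then $c=1$ on $U$.
\end{lemma}

\begin{proof}
Let $\hat g$ be a representative of the conformal class which is smooth up to $Y$. Then $\Psi^*\hat g=e^{2f}\hat g$ for a smooth $f$. On $U\cap Y$ we have $f=0$ and $d\Psi=\mathrm{id}$. So $Y$ has the same second fundamental form for $\hat g$ and $\Psi^*\hat g$, which gives $df=0$ there. The transformation laws of the connection and of the Schouten tensor express the second derivatives of $\Psi$ and $f$ in terms of $(\Psi,d\Psi,f,df)$. Along any curve starting on $Y$ this is a system of ordinary differential equations, and $(\mathrm{id},\mathrm{id},0,0)$ solves it with the same initial data. Hence $\Psi=\mathrm{id}$ and $c=1$.
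\end{proof}

\section{Symbolic approximation at spacelike frequencies}\label{s:symbol}

\subsection{Oscillating solutions}

Let $P=\square_g+\lambda+V$ be admissible, with Dirichlet-to-Neumann map $\Lambda$. Let $a\in C_c^\infty(Y)$, and let $\varphi$ be real with $d\varphi$ spacelike near $\supp a$. Put $\rho=|d\varphi|_{h(0)}>0$. We have
\[
x^{-d/2}Px^{d/2}=(x\p_x)^2-\nu^2+xb\,(x\p_x+\tfrac d2)+x^2\square_{h(x)}+V.
\]
Substitute $x=s/\tau$ and expand the coefficients in Taylor series in $x$. This gives
\begin{equation}\label{eq:Lj}
e^{-i\tau\varphi}x^{-d/2}Px^{d/2}e^{i\tau\varphi}\sim\sum_{j\geq0}\tau^{-j}L_j,\qquad L_0=(s\p_s)^2-\nu^2-\rho^2s^2.
\end{equation}
For $j\geq1$, $L_j$ is $s$ times a polynomial in $s$, $s\p_s$, $\p_y$ with coefficients smooth in $y$. The remainder after the term $j=J$ is a finite sum of operators of the same type, multiplied by smooth functions of $(x,y)$ and by powers $\tau^{-m}$ with $m>J$.

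Let $\cB$ be the space of functions $s^{-\nu}A_1+s^\nu\ell(s)A_2$, where the $A_i$ are smooth on $[0,\infty)\times Y$, vanish for $y\notin\supp a$, and decrease rapidly in $s$ with all derivatives. On $\cB$, we write $\gamma_-,\gamma_+,\gamma_0$ for the coefficients of $s^{-\nu}$, $s^\nu$, $s^\nu\log s$.

For each $E\in s\cB$ there is a unique $U\in\cB$ with $L_0U=E$ and $\gamma_-U=0$. Indeed, rescaling $s$ reduces this to $\rho=1$, with $y$ as a parameter. The formal recursion and Borel's lemma reduce it further to the case where $E$ vanishes to infinite order at $s=0$. Then
\[
U(s)=-K_\nu(s)\int_0^sI_\nu E\,\frac{ds'}{s'}-I_\nu(s)\int_s^\infty K_\nu E\,\frac{ds'}{s'}
\]
lies in $s^\nu C^\infty$ near $0$ and decreases rapidly with all derivatives. Uniqueness holds because $\gamma_-K_\nu\neq0$.

Normalize $\cK=2^{1-\nu}K_\nu/\Gamma(\nu)$, so that $\gamma_-\cK=1$. Define $U_j\in\cB$ by
\begin{equation}\label{eq:Uj}
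U_0=a\rho^\nu\cK(\rho s),\qquad L_0U_j=-\sum_{i=1}^jL_iU_{j-i},\quad\gamma_-U_j=0\quad(j\geq1).
\end{equation}

\begin{proposition}\label{prop:wkb}
At each $y_0\in Y$, as $\tau\to+\infty$,
\[
e^{-i\tau\varphi}\Lambda(ae^{i\tau\varphi})\sim\sum_{j\geq0}\tau^{2\nu-j}\big(\gamma_+U_j+\gamma_0U_j\,\log\tau\big).
\]
\end{proposition}

\begin{proof}
Let $\chi(x)$ be a cutoff equal to $1$ near $0$, and put
\[
u_\tau=\chi(x)\,x^{d/2}\tau^\nu e^{i\tau\varphi}\sum_{j\leq J}\tau^{-j}U_j(\tau x,y)\in\cA.
\]
Then $\gamma_-u_\tau=ae^{i\tau\varphi}$, and $e^{-i\tau\varphi}\gamma_+u_\tau$ is the partial sum of the stated series. The terms of $Pu_\tau$ that involve derivatives of $\chi$ are $O(\tau^{-\infty})$. By \eqref{eq:Lj} and \eqref{eq:Uj}, the rest is a finite sum of terms
\[
\tau^{\nu-m}x^{d/2}e^{i\tau\varphi}\beta(x,y)E(\tau x,y),\qquad m>J,\quad\beta\in C_c^\infty,\quad E\in s\cB.
\]
Hence $Pu_\tau=x^{\Delta_-+1}F_1+x^{\Delta_++1}\ell(x)F_2$, where the $F_i$ have support in a fixed compact set and $\|F_i\|_{C^N}=O(\tau^{2\nu+N-J}\log\tau)$. Apply \eqref{eq:est} to the difference between $u_\tau$ and the exact solution. Since $N$ does not depend on $J$, the result follows.
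\end{proof}

The series for $K_\nu$ shows that, for a constant $c_\nu\neq0$,
\begin{equation}\label{eq:lead}
\gamma_0U_0=0,\ \ \gamma_+U_0=c_\nu\rho^{2\nu}a\quad(\nu\notin\N);\qquad\gamma_0U_0=c_\nu\rho^{2\nu}a\quad(\nu\in\N).
\end{equation}

\subsection{Bessel integrals}

By \cite[6.576.4]{GR}, for $\operatorname{Re}\zeta>2\nu$,
\[
M(\zeta):=\int_0^\infty s^\zeta\cK(s)^2\,\frac{ds}s=C_\nu\,\frac{2^\zeta\,\Gamma(\frac\zeta2)^2\,\Gamma(\frac\zeta2+\nu)\,\Gamma(\frac\zeta2-\nu)}{\Gamma(\zeta)},\qquad C_\nu>0.
\]
In $\operatorname{Re}\zeta>0$ the continuation of $M$ has no zeros. Its poles there are simple, and they are exactly the points of $2\nu-2\N_0$.

\begin{lemma}\label{lem:bessel}
Let $k\in\N$ and $A,B\in\R$. Let $W(s)$ be the solution in $\cB$ of
\[
\big((s\p_s)^2-\nu^2-s^2\big)W=-(As^{k+2}+Bs^k)\cK,\qquad\gamma_-W=0.
\]
\begin{enumerate}
\item[(i)] If $2\nu-k\notin2\N_0$, then $2\nu\,\gamma_+W=AM(k+2)+BM(k)$.
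\item[(ii)] If $2\nu-k\in2\N_0$, then $2\nu\,\gamma_0W=-A\Res_{k+2}M-B\Res_kM$.
\item[(iii)] If $k=2\nu$ and $B=0$, then $2\nu\,\gamma_+W=AM(k+2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Green's formula gives
\begin{equation}\label{eq:green}
(\cK\,s\p_sW-W\,s\p_s\cK)\big|_{s=\epsilon}=\int_\epsilon^\infty(As^{k+2}+Bs^k)\cK^2\,\frac{ds}s.
\end{equation}
Modulo $O(s^\nu\log s)$, the function $\cK$ is a combination of the powers $s^{-\nu+2j}$, $j\in\N_0$. By the recursion, the terms of $W$ with exponent below $\nu$ have exponents in $-\nu+k+2\N_0$, and $\gamma_0W=0$ unless $2\nu-k\in2\N_0$. So the left side of \eqref{eq:green} is a combination of the powers $\epsilon^{k-2\nu+2j}$, plus
\[
2\nu\,\gamma_+W+(1+2\nu\log\epsilon)\,\gamma_0W+o(1).
\]
On the other hand $\cK^2=\sum_{j<\nu}c_js^{-2\nu+2j}+O(\log s)$. Thus, for $\zeta>0$, the expansion of $\int_\epsilon^\infty s^{\zeta-1}\cK^2ds$ has constant term $M(\zeta)$ if $\zeta$ is not a pole, and its logarithmic term is $-(\Res_\zeta M)\log\epsilon$. In case (i) none of the exponents $k-2\nu+2j$ vanishes, and we compare constant terms. In case (ii) we compare logarithmic terms. In case (iii) we have $W=s^\nu\gamma_+W+o(s^\nu)$, and we let $\epsilon\to0$.
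\end{proof}

\section{Differences of Dirichlet-to-Neumann maps}\label{s:diff}

\subsection{The boundary metric}

\begin{proposition}\label{prop:h0}
Under the assumptions of Theorem \ref{thm:main}, $h_1(0)=h_2(0)$ on $\cO$.
\end{proposition}

\begin{proof}
Fix $y_0\in\cO$. Let $\varphi(y_0)=0$ and $d\varphi(y_0)\neq0$, and let $a$ have small support, with $a(y_0)=1$. Put $m_j(\tau)=\Lambda_{g_j}(\nu)(ae^{i\tau\varphi})(y_0)$. Then $m_1-m_2=O(|\tau|^{-\infty})$. If $d\varphi(y_0)$ is spacelike for both boundary metrics, Proposition \ref{prop:wkb} and \eqref{eq:lead} show that it has the same length for both. So the metrics agree at $y_0$ as soon as they have a common spacelike covector, since such covectors form an open set.

For $d\geq3$ such a covector exists, because two spacelike hyperplanes intersect non-trivially. To include $d=2$, it suffices to show that no covector $\eta$ is spacelike for $h_1(0)$ and timelike for $h_2(0)$.

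Suppose $\eta$ is such a covector. Let $t$ be the time function of $X_2$, with $t(y_0)=0$. Near $y_0$ in $X_2$, choose $\phi$ with $\phi(y_0)=0$, $d\phi(y_0)|_{TY}=\pm\eta$, and $d\phi$ timelike with the same orientation as $dt$. Let $\chi\geq0$ be a cutoff equal to $1$ near $y_0$. For small $\epsilon>0$, the function $t'=t+\epsilon\chi\arctan(\phi/\epsilon^2)$ is again proper with timelike differential, and $dt'(y_0)=dt+\epsilon^{-1}d\phi$. So $\varphi=t'|_Y$ has $h_1(0)$-spacelike differential at $y_0$.

Apply Proposition \ref{prop:forward} with $t'$ in place of $t$. It shows that $\psi\mapsto\Lambda_{g_2}(\nu)(a\,\psi\circ\varphi)(y_0)$ is a distribution on $\R$ with compact support in $(-\infty,0]$. Hence $m_2$ is entire, and polynomially bounded in $\operatorname{Im}\tau\leq0$. Applying Proposition \ref{prop:wkb} to $g_1$ and $\pm\varphi$ gives
\[
m_2(\tau)=|\tau|^{2\nu}\big(A+B\log|\tau|+o(1)\big),\qquad\tau\to\pm\infty,
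\]
with the same constants at both ends. Let $G(\tau)=(1+i\tau)^{-2\nu}m_2(\tau)$.

If $\nu\notin\N$, then $B=0$ and $A\neq0$, and $G$ has the distinct limits $e^{\mp i\pi\nu}A$ at $\pm\infty$. If $\nu\in\N$, then $B\neq0$, and $(-1)^\nu G-B\log(1+i\tau)$ has the distinct limits $A\mp i\pi B/2$. In either case the function is bounded in the lower half-plane by the Phragm\'en--Lindel\"of principle. Lindel\"of's theorem \cite[\S5.6]{Tit} then forces the two limits to agree, a contradiction.
\end{proof}

\subsection{Higher order coefficients}

\begin{proposition}\label{prop:induction}
Let $P_j=\square_{g_j}+\lambda+V_j$, $j=1,2$, be admissible, with Dirichlet-to-Neumann maps $\Lambda_j$. Suppose that over an open set $\cO'$ we have $h_1(0)=h_2(0)$ and $\det h_1=\det h_2+O(x^\infty)$. Suppose also that on $\cO'$ the operator $\Lambda_1-\Lambda_2$ equals a differential operator $D$ plus an operator with smooth kernel. Then over $\cO'$,
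\[
h_1-h_2=O(x^\infty),\qquad V_1-V_2=O(x^\infty),\qquad D=0.
\]
\end{proposition}

\begin{proof}
Assume inductively that $h_1-h_2=x^kH+O(x^{k+1})$ and $V_1-V_2=x^kv+O(x^{k+1})$ over $\cO'$, for some $k\geq1$. The condition on determinants shows that $H$ is trace-free. Fix $y_0\in\cO'$ and a unit spacelike covector $\eta$ at $y_0$. In local coordinates take $\varphi=\eta\cdot(y-y_0)$, and $a=1$ near $y_0$.

The operators $L_j$ in \eqref{eq:Lj} are the same for $P_1$ and $P_2$ when $j<k$. For $j=k$ they differ by $s^{k+2}H(d\varphi,d\varphi)+s^kv$, where indices are raised with $h_1(0)$. So the two sequences $U_j$ agree for $j<k$. At $y_0$, the difference $W$ of the two functions $U_k$ solves the problem of Lemma \ref{lem:bessel}, with $A=H(\eta,\eta)$ and $B=v(y_0)$. Let $\sigma_D$ be the full symbol of $D$. Proposition \ref{prop:wkb} gives
\[
\sigma_D(y_0,\tau\eta)=\tau^{2\nu-k}\big(\gamma_+W+\gamma_0W\,\log\tau+o(1)\big).
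\]
The left side is a polynomial in $\tau$. Hence $\gamma_0W=0$ and $\gamma_+W=Q(\eta)$, where $Q$ is the homogeneous part of $\sigma_D(y_0,\cdot)$ of degree $2\nu-k$. Here $Q=0$ if $2\nu-k\notin\N_0$.

Suppose that $2\nu-k\notin2\N_0$. Then $Q$ is zero or odd, whereas $\gamma_+W$ is even in $\eta$. So both vanish, and Lemma \ref{lem:bessel}(i) gives a relation
\begin{equation}\label{eq:rel}
C_1H(\eta,\eta)+C_2v=0,\qquad C_1,C_2\neq0,
\end{equation}
for all unit spacelike $\eta$. If $2\nu-k\in2\N$, part (ii) of the lemma gives such a relation too. Now \eqref{eq:rel} implies $C_1H+C_2v\,h_1(0)=0$. Taking the trace gives $v=0$, and then $H=0$.

If $k=2\nu$, part (ii) gives $v=0$, since $M$ has a pole at $k$ but not at $k+2$. Part (iii) then shows that $H(\eta,\eta)$ does not depend on $\eta$. So $H$ is a multiple of $h_1(0)$, and being trace-free it vanishes.

This completes the induction. The two expansions in Proposition \ref{prop:wkb} now coincide, so $\sigma_D$ vanishes on all spacelike covectors. Hence $D=0$.
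\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}

We first record that $\nu\in E_d$ if and only if there is $k\in\N$ with
\begin{equation}\label{eq:k}
(d-1)k(k-d)=4\lambda\qquad\text{and}\qquad2\nu-k\notin2\N_0.
\end{equation}
The first condition says that $\nu=\nu_k$. It has no solution $\nu>0$ for $k\geq d+2$. The value $k=d+1$ gives $\nu=\frac12$ and satisfies the second condition, while $k=d$ gives $2\nu=k$ and does not. For $1\leq k\leq d-1$ we have $\nu_k=\nu_{d-k}>d/2$, and the second condition is automatic unless $2\nu_k\in\N$. Suppose $2\nu_k\in\N$. If $d$ is even, then $2\nu_k$, $k$ and $d-k$ have the same parity, so the condition fails for both $k$ and $d-k$. If $d$ is odd, then $2\nu_k$ is odd, and the condition holds for whichever of $k$ and $d-k$ is even. This proves the claim.

\step{1} Fix $y_0\in\cO$. By Proposition \ref{prop:h0}, the boundary metrics agree on $\cO$. By Lemma \ref{lem:conf}(a), multiplying a metric by $e^{2\alpha x^k}$ adds $2d(1+1/k)\alpha x^k+O(x^{k+1})$ to $\log|\det h|$. We choose $\alpha$ successively for $k=1,2,\dots$, and use Borel's lemma and a cutoff. This gives $\omega\in C^\infty(X_1)$, vanishing on the boundary, such that $g'=e^{2\omega}g_1$ satisfies $\det h'=\det h_2+O(x^\infty)$ over a neighborhood $\cO'$ of $y_0$.

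By Lemma \ref{lem:conf}(b), $\Lambda'-\Lambda_{g_2}(\nu)$ equals $D=\Lambda'-\Lambda_{g_1}(\nu)$ plus an operator with smooth kernel on $\cO'$. Proposition \ref{prop:induction} applies to \eqref{eq:conj} and $\square_{g_2}+\lambda$. It gives
\begin{equation}\label{eq:concl}
h'-h_2=O(x^\infty),\qquad V=O(x^\infty),\qquad D=0\qquad\text{over }\cO'.
\end{equation}
This proves (3).

\step{2} If $\omega=O(x^\infty)$ over $\cO'$, then $h_1-h_2=O(x^\infty)$ there. Otherwise $\omega=\alpha x^k+O(x^{k+1})$ with $k\geq1$ and $\alpha\not\equiv0$. The coefficient of $x^k$ in $V$ is
\[
\tfrac{d-1}2\big(k(k-d)-\lambda(p-1)\big)\alpha,\qquad p-1=\tfrac4{d-1},
\]
so the first condition in \eqref{eq:k} holds. Since $D=0$, Lemma \ref{lem:conf}(b) gives the second. Thus $\nu\in E_d$, which proves (1).

If both metrics are even modulo $O(x^3)$, then $k\neq1$ by Lemma \ref{lem:conf}(a). For $d=2$ this rules out $\nu=\sqrt5/2$, as claimed after Theorem \ref{thm:exc}.

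\step{3} Suppose that both metrics are Einstein and that $\alpha\not\equiv0$. By \eqref{eq:concl}, the trace-free Ricci tensor of $g'$ is $O(x^\infty)$. By the conformal transformation law, so is the trace-free part of $\nabla^2\omega-d\omega\otimes d\omega$. On the unit geodesic vector field $x\p_x$, this tensor takes the value
\[
\Big(k^2-\frac{k(k-d)}{d+1}\Big)\alpha x^k+O(x^{k+1})=\frac{dk(k+1)}{d+1}\,\alpha x^k+O(x^{k+1}).
\]
This is a contradiction, and (2) follows. \qed

\subsection{Analytic and Einstein metrics}

Let $d\geq3$, and let $\cD\subset Y$ be open and relatively compact. It satisfies the \emph{generalized null convexity criterion} of \cite{CS} if there is a $C^4$ function $\eta$ near $\overline{\cD}$, positive on $\cD$ and zero on $\p\cD$, such that $\eta^{-1}\nabla^2\eta+\mathsf P$ is uniformly positive on null directions over $\cD$. Here the Hessian and the Schouten tensor $\mathsf P$ are those of $h(0)$. Holzegel and Shao \cite[Thm.~1.5]{HS} proved that two Einstein aAdS metrics are isometric near such a $\cD$ if the coefficients of $x^0$ and $x^d$ in their normal forms agree on $\cD$.

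\begin{corollary}\label{cor}
Make the assumptions of Theorem \ref{thm:main}.
\begin{enumerate}
\item If $\nu\notin E_d$ and the normal forms $h_1,h_2$ are real analytic, then $g_1$ and $g_2$ are isometric near $\cO$.
\item Let $\nu>0$ be arbitrary and $d\geq3$. If $g_1,g_2$ are Einstein and $\cD\Subset\cO$ satisfies the generalized null convexity criterion, then $g_1$ and $g_2$ are isometric near $\cD$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases the Taylor series agree, by Theorem \ref{thm:main}. Then (1) follows by analyticity and (2) by the theorem just quoted.
\end{proof}

\section{Analytic counterexamples at the exceptional masses}\label{s:exc}

In this section and the next we solve \eqref{eq:gauge} by way of a linear equation. Put
\begin{equation}\label{eq:Omega}
\mu=(p-1)\lambda,\qquad\Omega(w)=\frac{(p-1)w}{(1+w)^p-(1+w)}.
\end{equation}
The function $\Omega$ is analytic near $0$, and $\Omega(0)=1$. For small real $w$,
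\begin{equation}\label{eq:linear}
\square_gw=\Omega(w)^{-1}\mu w\quad\Longrightarrow\quad c=1+w\text{ solves \eqref{eq:gauge}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exc}]
By \S\ref{ss:proof}, we can choose $k$ satisfying \eqref{eq:k} in one of three ways:
\begin{enumerate}
\item[(a)] $\nu=\frac12$ and $k=d+1$;
\item[(b)] $2\nu\notin\N$ and $d/2\leq k\leq d-1$;
\item[(c)] $d$ and $2\nu$ are odd, and $k\leq d-1$ is even.
\end{enumerate}
Then $\mu=k(k-d)$, and $k\geq2$ unless $(d,\nu)=(2,\sqrt5/2)$.

\step{1} On $X=\R_t\times[-\frac\pi2,\frac\pi2]_r\times\T^{d-1}_z$, consider
\[
g_0=\frac{dr^2-dt^2+dz^2}{\cos^2r},\qquad w=\epsilon\,(\cos r)^k\cos(\beta t-\beta'z_1).
\]
Take $\beta'=0$ if $d=2$, and $\beta'=d$ otherwise. Then $\beta^2=\beta'^2+k(k-d+1)$ has a real solution $\beta$, and $w$ does not depend on $z_{d-1}$. A direct computation gives
\[
\square_{g_0}w=k(k-d)w+\big(\beta^2-\beta'^2-k(k-d+1)\big)\cos^2r\;w=\mu w.
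\]
For small $\epsilon>0$, write $\Omega=\Omega(w)$ and define
\[
g_1=\frac{\Omega\,(dr^2-dt^2+dz_1^2+\dots+dz_{d-2}^2)+\Omega^{2-d}dz_{d-1}^2}{\cos^2r},\qquad g_2=(1+w)^{4/(d-1)}g_1.
\]
These are real analytic aAdS metrics satisfying Hypothesis \ref{hyp}, with the same boundary metric $-dt^2+dz^2$. We have $|g_1|^{1/2}=\Omega|g_0|^{1/2}$, and $g_1^{ij}=\Omega^{-1}g_0^{ij}$ in the variables on which $w$ depends. Hence $\square_{g_1}w=\Omega^{-1}\mu w$. By \eqref{eq:linear} and \eqref{eq:conj}, the difference $\Lambda_{g_2}(\nu)-\Lambda_{g_1}(\nu)$ is the operator $D$ of Lemma \ref{lem:conf}.

\step{2} In cases (a) and (b), that lemma gives $D=0$. In case (c), let $\sigma=\frac\pi2-|r|$ near the boundary. The function $w$ and the metrics $\sigma^2g_j$ extend to $\sigma<0$ and are invariant under $\sigma\mapsto-\sigma$. By uniqueness of normal coordinates, $x$ and $x'$ are odd in $\sigma$, while $y$ and $y'$ are even. So $h_1$ is even in $x$, and $p_j=0$ for odd $j<2\nu$. The function in \eqref{eq:D} is therefore even in $x'$. As $2\nu$ is odd, $D=0$ in this case too.

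\step{3} By Lemma \ref{lem:conf}(a), the coefficient of $x^k$ in $h_2-h_1$ is a non-zero multiple of $\cos(\beta t-\beta'z_1)\,h_1(0)$. By Lemma \ref{lem:rigid}, there is no isometry fixing the boundary. If $k\geq2$, the metrics $\sigma^2g_j$ differ by $O(\sigma^2)$ from the even metric $\sigma^2g_0$, so $\p_xh_j(0)=0$. Finally, everything is invariant under the free involution $(r,z_{d-1})\mapsto(-r,z_{d-1}+\pi)$, and the quotient has connected boundary.
\end{proof}

\section{Smooth counterexamples for every mass}\label{s:smooth}

\subsection{A solution with super-exponential decay}

\begin{lemma}\label{lem:modes}
Let $m>0$ and $q$ be smooth real functions on $\R$. Suppose that $\beta=m'/m$ and $q$ are bounded, together with all their derivatives. Put $\cL=m^{-1}\p_s\,m\,\p_s-q$. For each large integer $n_0$ there are a real function $w\in C^\infty(\R_s\times\T_\theta)$, which vanishes on no open set, and a smooth real symmetric matrix $S=(S^{ab})$, $a,b\in\{s,\theta\}$, such that
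\begin{equation}\label{eq:2d}
\cL w+m^{-1}\p_a\big(mS^{ab}\p_bw\big)=0.
\end{equation}
For every $K$ and every multi-index $\alpha$, the supremum of $e^{K|s|}(|\p^\alpha w|+|\p^\alpha S|)$ is finite and tends to $0$ as $n_0\to\infty$.
\end{lemma}

\begin{proof}
Below, $n\geq n_0$ and $N_n=n!$. The constants $C$ may depend on the order of differentiation, but not on $n$ or $n_0$.

\step{1} We construct two modes that cross at $s=n$ and solve the same equation. On $[n-1,n+1]$ put
\[
a_n(s)=e^{-n^4-n^2(s-n)},\qquad\epsilon_n=\frac{\cL a_n}{N_n^2a_n}=\frac{n^4-\beta n^2-q}{N_n^2}.
\]
Let $\zeta$ solve the Riccati equation
\[
\zeta'=q+N_{n+1}^2\epsilon_n-\beta\zeta-\zeta^2,\qquad\zeta(n-1)=n^3.
\]
Since $q+N_{n+1}^2\epsilon_n=n^6(1+O(1/n))$, the right side is positive at $\zeta=n^3/2$ and negative at $\zeta=2n^3$. So $\zeta$ exists on $[n-1,n+1]$ and stays between these values. By the equation, its derivatives are $O(n^C)$. Put $b_n(s)=\exp(-n^4+\int_n^s\zeta)$. Then $\cL b_n=N_{n+1}^2\epsilon_nb_n$. Thus $\cL+\epsilon_n\p_\theta^2$ annihilates both $a_n\cos N_n\theta$ and $b_n\cos N_{n+1}\theta$. Moreover,
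\begin{equation}\label{eq:ratio}
b_n/a_n\leq e^{-n^3/16}\ \text{ for }s\leq n-\tfrac18,\qquad a_n/b_n\leq e^{-n^3/16}\ \text{ for }s\geq n+\tfrac18.
\end{equation}

\step{2} We glue these modes. Let $\chi$ be smooth, equal to $1$ on $(-\infty,\frac18]$ and to $0$ on $[\frac14,\infty)$. For $|s-n|\leq\frac13$, set
\[
w=\chi(s-n)\,a_n\cos N_n\theta+\chi(n-s)\,b_n\cos N_{n+1}\theta,\qquad\epsilon=\epsilon_n.
\]
For $n+\frac14\leq s\leq n+\frac34$, set
\[
w=e^{\psi}\cos N_{n+1}\theta,\qquad\epsilon=N_{n+1}^{-2}\,e^{-\psi}\cL e^\psi.
\]
Here $\psi$ is a convex combination of $\log b_n$ and $\log a_{n+1}$, formed with a fixed cutoff in $s-n$. It equals the former for $s\leq n+\frac13$ and the latter for $s\geq n+\frac23$. The definitions agree on the overlaps.

For $s\leq-n_0+\frac14$, we make the same construction with $m(-s)$ and $q(-s)$, and reflect it. For $|s|\leq n_0-\frac14$, we use a single mode again:
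\[
w=e^\psi\cos N_{n_0}\theta,\qquad\epsilon=N_{n_0}^{-2}\,e^{-\psi}\cL e^\psi,\qquad\psi=-n_0^4-n_0^2(\langle s\rangle-n_0),
\]
where $\langle s\rangle\geq0$ is a fixed smooth function equal to $|s|$ for $|s|\geq1$.

For each $s$, the function $w(s,\cdot)$ is a non-zero trigonometric polynomial, so $w$ vanishes on no open set. All logarithms of amplitudes are at most $-n^4+O(n^3)$, and their derivatives are $O(n^C)$. Hence, for $n\leq|s|\leq n+1$, and also for $|s|\leq n=n_0$,
\begin{equation}\label{eq:bounds}
|\p^\alpha w|\leq CN_{n+2}^C\,e^{-n^4/2},\qquad|\p^\alpha\epsilon|\leq Cn^C/(n!)^2.
\end{equation}

\step{3} We remove the error $E=\cL w+\epsilon\,\p_\theta^2w$. It is supported in the zones $\frac18\leq\big||s|-n\big|\leq\frac14$. In each zone exactly one mode is being cut off, and by \eqref{eq:ratio} it is the smaller one. Let $N$ be its frequency, and let $A(s)$ be the amplitude of the other mode. Then $E=e(s)\cos N\theta$ in this zone, and the derivatives of $e/A$ are $O(n^Ce^{-n^3/16})$.

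Define the vectors
\[
\xi=A^{-1}(\p_sw,\p_\theta w),\qquad J=\Big(0,-\frac{e(s)\sin N\theta}{NA}\Big).
\]
Since $|A'/A|\geq1$, the larger mode contributes to $\xi$ a vector of length at least $1$. So $|\xi|\geq\frac12$ near the zone, by \eqref{eq:ratio}. The symmetric matrix
\[
S_1=\frac{J\xi^T+\xi J^T}{|\xi|^2}-\frac{(J\cdot\xi)\,\xi\xi^T}{|\xi|^4}
\]
is therefore smooth and supported in the zone, and $S_1\xi=J$. It follows that
\[
m^{-1}\p_a(mS_1^{ab}\p_bw)=-\p_\theta\big(N^{-1}e(s)\sin N\theta\big)=-E.
\]
Define $S_1$ in this way in every zone. Then $S=S_1+\operatorname{diag}(0,\epsilon)$ satisfies \eqref{eq:2d}.

The derivatives of $\xi$ are $O(N_{n+1}^C)$, so those of $S_1$ are $O(N_{n+1}^Ce^{-n^3/16})$. This bound and those in \eqref{eq:bounds} decay faster than any exponential in $n$, which proves the last assertion.
\end{proof}

\subsection{Construction of the metrics}

\begin{proposition}\label{prop:slab}
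Let $\lambda\in\R$, and let $\phi(x)$ be either $x$ or $1$. On $(0,\varrho)_x\times\R_t\times\T^{d-1}_z$ consider $g_0=\phi^{-2}(dx^2-dt^2+dz^2)$. There are a Lorentzian metric $g_1$ and a real function $w$, both periodic in $t$, such that $c=1+w$ solves \eqref{eq:gauge} for $g_1$ and $w$ vanishes on no open set. Moreover, $w$ and $\phi^2(g_1-g_0)$ are smooth up to $x=0$ and $x=\varrho$, vanish there to infinite order, and can be taken arbitrarily small in $C^\infty$.
\end{proposition}

\begin{proof}
Put $x=\varrho e^s/(1+e^s)$, so that $\dot x=dx/ds=x(1-x/\varrho)$. With $\mu$ as in \eqref{eq:Omega}, let
\[
m=\phi^{1-d}/\dot x,\qquad q=\mu\,\dot x^2/\phi^2.
\]
These satisfy the assumptions of Lemma \ref{lem:modes}. Let $w$ and $S$ be given by that lemma, and put
\[
G^{xx}=1+S^{ss},\qquad G^{x\theta}=G^{\theta x}=S^{s\theta}/\dot x,\qquad G^{\theta\theta}=S^{\theta\theta}/\dot x^2.
\]
Multiplying \eqref{eq:2d} by $\phi^2/\dot x^2$ gives
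\begin{equation}\label{eq:G}
\phi^{d+1}\p_a\big(\phi^{1-d}G^{ab}\p_bw\big)=\mu w,\qquad a,b\in\{x,\theta\}.
\end{equation}
We have $\p_x=\dot x^{-1}\p_s$ and $\dot x^{-1}=O(e^{|s|})$. So $w$ and $G-\operatorname{diag}(1,0)$ are smooth and vanish to infinite order at $x=0$ and $x=\varrho$. They tend to $0$ in $C^\infty$ as $n_0\to\infty$.

Now set $\theta=z_1-t\in\T$, and use $v=z_1+t$ as a complementary local coordinate. The vector fields $\p_\theta$ and $\p_v$ are globally defined, and $4\p_\theta\p_v=\p_{z_1}^2-\p_t^2$. With $\Omega=\Omega(w)$, define the dual metric by
\[
g_1^{-1}=\frac{\phi^2}{\Omega}\Big(G^{ab}\p_a\p_b+4B\,\p_\theta\p_v+\sum_{i=2}^{d-1}\p_{z_i}^2\Big),\qquad B=\Omega^{(d-1)/2}(G^{xx})^{-1/2},
\]
where products of vector fields are symmetric tensor products. For large $n_0$ this is Lorentzian, and $\phi^2(g_1-g_0)$ has the stated properties. In the variables $(x,\theta,v)$, the matrix in the bracket has determinant
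\[
\det\begin{pmatrix}G^{xx}&G^{x\theta}&0\\G^{x\theta}&G^{\theta\theta}&2B\\0&2B&0\end{pmatrix}=-4B^2G^{xx}=-4\,\Omega^{d-1}.
\]
Hence $|g_1|^{1/2}=\Omega|g_0|^{1/2}$. All coefficients, and $w$ itself, depend only on $(x,\theta)$, so the term containing $B$ does not contribute to $\square_{g_1}w$. By \eqref{eq:G}, $\square_{g_1}w=\Omega^{-1}\mu w$. Now apply \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Apply Proposition \ref{prop:slab} in the collar, with $\phi=x$. Extend $g_1$ by $g_0$ and $w$ by zero, and put $g_2=(1+w)^{4/(d-1)}g_1$. Property (3) holds by construction.

For a small perturbation, $dt$ remains timelike, so Hypothesis \ref{hyp} holds. Every curve $t\mapsto(t,\gamma(t))$ with $|\dot\gamma|_{g_M}\leq\frac12$ also remains timelike. Since $M$ is connected, this gives (4).

The function $c=1+w$ solves \eqref{eq:gauge} on all of $X$, so $V=0$ in \eqref{eq:conj}. Since $c=1+O(x^\infty)$, Lemma \ref{lem:conf}(b) gives (1). Finally, $c$ is not identically $1$ near any boundary point, so (2) follows from Lemma \ref{lem:rigid}.
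\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
The torus $\T^{d-1}$ embeds in $\R^d$ as a two-sided hypersurface. So the interior of $M$ contains a copy of $[0,\varrho]\times\T^{d-1}$, and we choose $g_M$ equal to $dx^2+dz^2$ on it. Apply Proposition \ref{prop:slab} there with $\phi=1$, and define $g_1$, $c$ and $g_2$ as in the previous proof. By \eqref{eq:conj}, the map $u\mapsto u/c$ takes forward solutions for $g_1$ to forward solutions for $g_2$. As $c=1$ near the boundary, the Dirichlet-to-Neumann maps agree. Lemma \ref{lem:rigid}, with $U=\R\times M$, excludes an isometry fixing the boundary. The timelike curves are obtained as before.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS} L.~Ak\'e Hau, J.~L. Flores and M.~S\'anchez, \emph{Structure of globally hyperbolic spacetimes-with-timelike-boundary}, Rev. Mat. Iberoam. 37 (2021), 45--94.

\bibitem{AFO} S.~Alexakis, A.~Feizmohammadi and L.~Oksanen, \emph{Lorentzian Calder\'on problem under curvature bounds}, Invent. Math. 229 (2022), 87--138.

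\bibitem{AB} S.~Alinhac and M.~S. Baouendi, \emph{A non uniqueness result for operators of principal type}, Math. Z. 220 (1995), 561--568.

\bibitem{CS} A.~Chatzikaleas and A.~Shao, \emph{A gauge-invariant unique continuation criterion for waves in asymptotically anti-de Sitter spacetimes}, arXiv:2201.06010.

\bibitem{DKN1} T.~Daud\'e, N.~Kamran and F.~Nicoleau, \emph{On the hidden mechanism behind non-uniqueness for the anisotropic Calder\'on problem with data on disjoint sets}, arXiv:1701.09056.

\bibitem{DKN2} T.~Daud\'e, N.~Kamran and F.~Nicoleau, \emph{On non-uniqueness for the anisotropic Calder\'on problem with partial data}, arXiv:1901.10467.

\bibitem{EUW} A.~Enciso, G.~Uhlmann and M.~Wrochna, \emph{The Dirichlet-to-Neumann map on asymptotically anti-de Sitter spaces and holography}, arXiv preprint, December 2025.

\bibitem{Fil} N.~Filonov, \emph{Second-order elliptic equation of divergence form having a compactly supported solution}, J. Math. Sci. 106 (2001), 3078--3086.

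\bibitem{GR} I.~S. Gradshteyn and I.~M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem{GL} C.~R. Graham and J.~M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. 87 (1991), 186--225.

\bibitem{GZ} C.~R. Graham and M.~Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. 152 (2003), 89--118.

\bibitem{GS} S.~Guisset and A.~Shao, \emph{On counterexamples to unique continuation for critically singular wave equations}, arXiv:2308.03525.

\bibitem{HS} G.~Holzegel and A.~Shao, \emph{The bulk-boundary correspondence for the Einstein equations in asymptotically anti-de Sitter spacetimes}, arXiv:2207.14217.

\bibitem{Hor} L.~H\"ormander, \emph{Non-uniqueness for the Cauchy problem}, Lecture Notes in Math. 459, Springer, 1975, 36--72.

\bibitem{JS} M.~S. Joshi and A.~S\'a Barreto, \emph{Inverse scattering on asymptotically hyperbolic manifolds}, Acta Math. 184 (2000), 41--86.

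\bibitem{KV} R.~Kohn and M.~Vogelius, \emph{Determining conductivity by boundary measurements}, Comm. Pure Appl. Math. 37 (1984), 289--298.

\bibitem{LU} J.~M. Lee and G.~Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. 42 (1989), 1097--1112.

\bibitem{Lion} W.~R.~B. Lionheart, \emph{Conformal uniqueness results in anisotropic electrical impedance imaging}, Inverse Problems 13 (1997), 125--134.

\bibitem{Miller} K.~Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Rational Mech. Anal. 54 (1974), 105--117.

\bibitem{MT} S.~Mu\~noz-Thon, \emph{On the interplay between inverse scattering for asymptotically hyperbolic manifolds and the Calder\'on problem for the conformal Laplacian}, arXiv:2507.16646.

\bibitem{ORS} L.~Oksanen, Rakesh and M.~Salo, \emph{Semiglobal uniqueness for the Lorentzian Calder\'on problem}, arXiv:2608.13116.

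\bibitem{OS} L.~Oksanen and M.~Sarkkinen, \emph{Counterexamples to the Lorentzian Calder\'on problem}, arXiv:2604.20320.

\bibitem{Plis} A.~Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. 11 (1963), 95--100.

\bibitem{SY} P.~Stefanov and Y.~Yang, \emph{The inverse problem for the Dirichlet-to-Neumann map on Lorentzian manifolds}, Anal. PDE 11 (2018), 1381--1414.

\bibitem{Tit} E.~C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

\bibitem{Vasy} A.~Vasy, \emph{The wave equation on asymptotically anti de Sitter spaces}, Anal. PDE 5 (2012), 81--144.

\end{thebibliography}

\end{document}
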